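\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\GK}{\mathrm{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dz}{\mathrm{d}z}
\newcommand{\ep}{\varepsilon}

\title{\sc bursts of unbounded curvature\\ from round bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A complete Ricci flow on a surface can start with bounded curvature, have
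unbounded curvature throughout an interval of time, and then have bounded
curvature for ever after. This was discovered by Giesen and Topping
\cite{GT16}. We give a short proof, in which the initial metric is a flat or
hyperbolic metric plus a sum of concentrated round metrics whose areas are dense
in an interval. Apart from the general theory of the flow, the proof needs only
the maximum principle for the Laplacian on a disc and interior parabolic
regularity. The same construction gives, on every noncompact Riemann surface, a
flow whose curvature becomes unbounded and stays so.
\end{abstract}

\section{Introduction}

The classical Ricci flow of Hamilton \cite{Ham82} and Shi \cite{Shi89} starts at
a complete metric of bounded curvature, and ends if that curvature blows up. On
surfaces, the work of Topping and of Giesen and Topping removes the need for any
curvature bound. We use the following case of their theory.

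\begin{thm}[{Part of \cite[Theorem 1.3]{GT11} and \cite[Theorem 1.1]{Top15}}]
\label{thm:exist}
Let $g_0$ be a smooth conformal metric on a noncompact Riemann surface $\M$, of
infinite area if $\M\cong\C$. There is exactly one smooth Ricci flow
$(g(t))_{t\in[0,\infty)}$ with $g(0)=g_0$ that is complete for all $t>0$. It is
\emph{maximally stretched}: every Ricci flow $\tilde g(t)$ on $\M$ with
$\tilde g(0)\le g_0$ satisfies $\tilde g(t)\le g(t)$ for as long as it exists.

If $g_0\le CH$ for a constant $C$ and a complete conformal hyperbolic metric
$H$, then $\frac1{2t}g(t)\to H$ in $\mathrm C^k(\M,H)$ as $t\to\infty$, for
every $k\in\mathbb N$.
\end{thm}

The main theorem of \cite{GT16} says that these flows can leave the class of
bounded curvature metrics and later return to it. We prove it in the following
form.

\begin{thm}
\label{thm:burst}
Let $\M$ be the unit disc $\D$ or the plane $\C$. Among the flows of Theorem
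\ref{thm:exist} on $\M$ there is one that is complete for all $t\ge0$ and whose
Gauss curvature satisfies
\[
\sup_\M|\GK_{g(t)}|\begin{cases}
<\infty&\text{if }t\in[0,1),\\
=\infty&\text{if }t\in[\frac52,\frac72),\\
<\infty&\text{if }t\in(\frac72,\infty).
\end{cases}
\]
When $\M=\D$, with Poincar\'e metric $H$, this flow also satisfies
$\frac1{2t}g(t)\to H$ in $\mathrm C^k(\D,H)$ for every $k\in\mathbb N$, and
$\GK_{\frac1{2t}g(t)}\to-1$ uniformly, as $t\to\infty$.
\end{thm}

The statement in \cite[Theorem 1.3]{GT16} asks for bounded curvature on $[0,1)$
and $[4,\infty)$, and unbounded curvature on $(t_1,t_1+\frac1{100})$ for some
$t_1\in[1,3)$. It therefore holds with $t_1=\frac52$. On the way we also obtain
\cite[Theorem 1.4]{GT16}, whose proof is sketched there, with $\frac52$ in place
of $3$.

\begin{thm}
\label{thm:forever}
Every noncompact Riemann surface carries a flow from Theorem \ref{thm:exist},
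complete for all $t\ge0$, whose curvature is bounded at each time $t\in[0,1)$
and unbounded at each time $t\ge\frac52$.
\end{thm}

Flows behaving as in Theorem \ref{thm:forever} were found earlier, in dimension
four, by Cabezas-Rivas and Wilking \cite{CW15}.

From \cite{GT16} we keep the idea of planting infinitely many collapsing bulbs
in a background surface. In that paper each bulb sits at the end of a long thin
cylinder. Its evolution is followed through several phases using the curve
shortening flow, barriers modelled on spheres, cigars and cusps, an estimate for
contracting cusps, and Bol's isoperimetric inequality. Pseudolocality then shows
that the bulbs barely interact. None of these steps is needed here.

The mechanism we use in their place is known: a point mass of area is used up at
the rate $4\pi$. See V\'azquez \cite{Vaz07} for the plane, and Di Nezza, Guedj
and Lu \cite{DGL26} for compact surfaces. The work closest to our estimates is
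that of Topping and Yin \cite{TY17}, whose $L^1$--$L^\infty$ smoothing theorem
contains the upper bound in Proposition \ref{prop:bubble}(i). The method of
applying a Harnack inequality for a potential twice is theirs, following Guedj
and Zeriahi \cite[\S3]{GZ17}. We assume none of these results. For our explicit
data the Harnack inequality is a one-line integration, and a single barrier does
the work of both the Brezis--Merle and the Calder\'on--Zygmund estimates in
\cite{TY17}.

\section{Strategy of the proof}

In a local complex coordinate, a metric $u|\dz|^2$ evolves by Ricci flow when
\begin{equation}
\label{eq:flow}
\partial_tu=\Delta\log u,\qquad\text{and then}\qquad
\GK=-\frac{\Delta\log u}{2u}=-\frac12\,\partial_t\log u .
\end{equation}
So to find large curvature, it is enough to find a steep fall in $u$. We add to
a background metric a `bubble': a round sphere of area $4\pi m$, concentrated at
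a small coordinate scale $\ep$. As $\ep\to0$, the maximum of $u$ tends to
infinity at each time before $m$, but stays bounded at each time after $m$.
Hence the curvature is large at some instant close to $m$.

One instant for each bubble will suffice, and this is the main saving. We use
infinitely many bubbles, with values of $m$ dense in an interval, so that the
curvature has no uniform upper bound on any subinterval. But an upper curvature
bound at a single time always persists for a short while (Theorem
\ref{thm:persist}). The curvature must therefore be unbounded at \emph{every}
time in the interval.

The necks joining the bubbles to the background start with very negative
curvature. The flow repairs this at once, so at the end we simply discard the
times $t<\frac12$.

\section{Construction}
\label{sec:construction}

Write $\D_r=\{|z|<r\}$, and fix a smooth function $\chi:\C\to[0,1]$ that equals
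$1$ on $\cD$ and has compact support in $\D_2$. For $\ep\in(0,1)$ put
\[
q:=|z|^2+\ep^2,\qquad \sigma:=\Delta\log q=\frac{4\ep^2}{q^2}\le\frac4q .
\]
Then $\Delta\log\sigma=-2\sigma$; indeed $\sigma|\dz|^2$ is a round metric of
curvature $1$. Given a smooth function $h>0$ on $\cD_2$ and a number $m>0$, to
\emph{add a bubble} is to replace $h$ by
\begin{equation}
\label{eq:bubble}
u_0:=h+m\chi\sigma .
\end{equation}

\begin{lemma}
\label{lem:curv}
If $h|\dz|^2$ has nonpositive curvature, and $\ep$ is small enough depending on
$h$ and $m$, then $u_0|\dz|^2$ has curvature at most $1/m$.
\end{lemma}
\begin{proof}
On $\{1\le|z|\le2\}$ this holds because $u_0\to h$ in $\mathrm C^2$ as
$\ep\to0$. On $\D$ we have $u_0=h+m\sigma$ and $\Delta\log h\ge0$. By the chain
rule and the convexity of $(x,y)\mapsto\log(\ee^x+\ee^y)$,
\[
\Delta\log u_0\ge\frac h{u_0}\,\Delta\log h+\frac{m\sigma}{u_0}\,\Delta\log\sigma
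\ge-2\sigma\ge-\frac{2u_0}m. \qedhere
\]
\end{proof}

Now let $\M$ be a noncompact Riemann surface. By uniformisation it has a
complete conformal metric $H$ of constant curvature $0$ or $-1$; on $\C$ we take
the Euclidean metric. Choose complex coordinates $z_j$, $j\ge1$, whose closed
coordinate discs $\{|z_j|\le2\}$ are disjoint and form a locally finite family,
and write $H=h_j|\dz_j|^2$. We define $g_0$ by adding a bubble to $H$ in each of
these discs, with parameters $m_j$ and $\ep_j$ to be fixed in Section
\ref{sec:unbounded}.

The metric $g_0$ is smooth and $g_0\ge H$, so Theorem \ref{thm:exist} gives a
flow $(g(t))_{t\in[0,\infty)}$. Being maximally stretched, it lies above the
Ricci flow starting at $H$, which is $H$ or $(1+2t)H$. It also lies above the
rescaled Ricci flow $\lambda g(\cdot/\lambda)$ for each $\lambda\in(0,1]$.
Evaluating the latter at time $s$, with $\lambda=s/t$, we obtain
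\begin{equation}
\label{eq:basic}
g(t)\ge H\qquad\text{and}\qquad g(s)\ge\frac st\,g(t)\qquad\text{for }0<s\le t .
\end{equation}
This familiar scaling argument shows that $g(t)/t$ is nonincreasing, which by
\eqref{eq:flow} is Chen's bound $\GK_{g(t)}\ge-\frac1{2t}$ from \cite{Che09}.

In each coordinate $z_j$, the conformal factor of $g(t)$ is thus of the
following type.

\begin{defn}
A \emph{bubble flow} with data $(h,m,\ep)$ is a smooth solution $u$ of
\eqref{eq:flow} on $[0,\infty)\times\cD_2$, with initial value
\eqref{eq:bubble}, such that $u\ge h$ and $u(s)\ge\frac st u(t)$ for
$0<s\le t$.
\end{defn}

The estimates of the next two sections hold for all bubble flows. For this
reason we never have to consider how the bubbles affect each other.

\section{Barriers for the potential}

The \emph{potential} of a bubble flow is the function
\[
\varphi(t):=m\log q+\int_0^t\log u(\tau)\,\mathrm d\tau\qquad\text{on }\cD .
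\]
By \eqref{eq:flow} and \eqref{eq:bubble},
\begin{equation}
\label{eq:poisson}
\Delta\varphi(t)=m\sigma+u(t)-u_0=u(t)-h\ge0 .
\end{equation}

\begin{lemma}
\label{lem:potential}
Let $u$ be a bubble flow and let $T\ge m$. There is a constant $A>0$, depending
only on $h$ and $T$, such that for $0\le s<t\le T$:
\begin{enumerate}
\item $\varphi(t,0)\le A+2(m-t)\log\ep$;
\item $\displaystyle\log u(t)\le1+\frac{A-\varphi(s)}{t-s}$ on $\cD$;
\item if $u(t)\le Bq^{\alpha-1}$ on $\cD$, where $B>0$ and $\alpha\in(0,1]$,
then $\varphi(t)\ge-A-B\alpha^{-2}$ on $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $C\ge1$ denotes constants depending only on $h$ and $T$. Since
$\sigma\le4/q$, we have $u_0\le C\ep^{-2}$ everywhere, and $u_0\le C$ where
$|z|\ge\frac12$. The hyperbolic barrier of Lemma \ref{lem:hyp} gives, for all
$t\in[0,T]$,
\[
u(t,0)\le C\ep^{-2}\qquad\text{and}\qquad u(t)\le C\quad\text{on }\partial\D .
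\]
The first bound yields $\varphi(t,0)\le m\log\ep^2+t\log(C\ep^{-2})$, which is
(i). On $\partial\D$ we have $h\le u\le C$ and $1\le q\le2$. After increasing
$A$, we therefore have $|\varphi|\le A$ on $[0,T]\times\partial\D$.

By \eqref{eq:poisson} and the maximum principle, $\varphi(t)\le A$ on all of
$\cD$. Now (ii) follows from
\[
A-\varphi(s)\ge\int_s^t\log u(\tau)\,\mathrm d\tau
\ge\int_s^t\Bigl(\log u(t)+\log\frac\tau t\Bigr)\mathrm d\tau
\ge(t-s)\bigl(\log u(t)-1\bigr).
\]
In the last step we used that the mean of $\log\frac\tau t$ over $[s,t]$ is at
least its mean over $[0,t]$, which is $-1$.

For (iii), we compute
\[
\Delta q^\alpha=4\alpha q^{\alpha-2}\bigl(\ep^2+\alpha|z|^2\bigr)
\ge4\alpha^2q^{\alpha-1}.
\]
As $\Delta\varphi(t)\le u(t)\le Bq^{\alpha-1}$, the function
$\varphi(t)-\frac B{4\alpha^2}q^\alpha$ is superharmonic. It is at least
$-A-B\alpha^{-2}$ on $\partial\D$, hence on $\cD$, and it lies below
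$\varphi(t)$.
\end{proof}

\section{Burst of large curvature}

\begin{prop}
\label{prop:bubble}
Let $u$ be a bubble flow with data $(h,m,\ep)$, and let $\delta>0$.
\begin{enumerate}
\item If $m+\delta\le t\le T$, then $u(t)\le C$ on $\cD$, where $C$ depends only
on $h$, $T$ and $\delta$.
\item If $\delta<m$, and $\ep$ is small enough depending only on $h$, $m$ and
$\delta$, then $\GK\ge1/\delta$ somewhere in $[m-\delta,m+\delta]\times\cD$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $s=m+\frac\delta2$. Since $\varphi(0)=m\log q$, Lemma
\ref{lem:potential}(ii) on the time interval $[0,s]$ gives
\[
u(s)\le\ee^{1+A/s}q^{-m/s}\le Bq^{\alpha-1},\qquad\text{where }
B:=\ee^{1+2A/\delta},\quad\alpha:=1-\frac ms\ge\frac\delta{2T}.
\]
Thus $\varphi(s)\ge-A-B\alpha^{-2}$ by Lemma \ref{lem:potential}(iii). Using
Lemma \ref{lem:potential}(ii) again, now on $[s,t]$, we find
\[
\log u(t)\le1+\frac2\delta\bigl(2A+4T^2B\delta^{-2}\bigr).
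\]

(ii) Take $T=m+\delta$, and let $z_0$ be a point where $u(m-\delta)$ attains its
maximum $B$ over $\cD$. Parts (iii) and (i) of Lemma \ref{lem:potential}, with
$\alpha=1$, give
\[
-A-B\le\varphi(m-\delta,0)\le A+2\delta\log\ep ,
\]
so $u(m-\delta,z_0)\ge2\delta\log\frac1\ep-2A$. On the other hand
$u(m+\delta,z_0)\le C$ by part (i) of this proposition. By \eqref{eq:flow}, for
small $\ep$,
\[
\int_{m-\delta}^{m+\delta}\GK(t,z_0)\,\mathrm dt
=\frac12\log\frac{u(m-\delta,z_0)}{u(m+\delta,z_0)}
\ge\frac12\log\frac{2\delta\log\frac1\ep-2A}C\ge2 ,
\]
and so $\GK(t,z_0)\ge1/\delta$ for some $t$ in this interval.
\end{proof}

\section{Burst of unbounded curvature}
\label{sec:unbounded}

\begin{proof}[Proof of Theorems \ref{thm:burst} and \ref{thm:forever}]
Set $L=4$ for Theorem \ref{thm:burst}, and $L=\infty$ for Theorem
\ref{thm:forever}. In the first case we also specify the coordinates. By the
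\emph{standard coordinate} centred at a point $p$ of $\C$ or of $\D$ we mean
\[
z(w)=w-p\qquad\text{or}\qquad z(w)=3\,\frac{w-p}{1-\bar pw},
\]
respectively. In this coordinate $H=h|\dz|^2$, where $h=1$ or
$h=36(9-|z|^2)^{-2}$, independently of $p$. When $L=4$ we take the $z_j$ to be
standard coordinates with widely separated centres.

Let $(m_j)$ be a dense sequence in $[3,L)$. Choose each $\ep_j$ so small that
Lemma \ref{lem:curv}, and Proposition \ref{prop:bubble}(ii) with $\delta=1/j$,
apply to the data $(h_j,m_j,\ep_j)$. Let $g(t)$ be the resulting flow from
Section \ref{sec:construction}.

\medskip\noindent
\textbf{Claim 1.} \emph{The curvature is bounded at each time
$t\in(0,\frac32)$.}

By Lemma \ref{lem:curv} we have $\GK_{g_0}\le\frac13$, so Theorem
\ref{thm:persist} gives an upper bound. The lower bound is
$\GK_{g(t)}\ge-\frac1{2t}$.

\medskip\noindent
\textbf{Claim 2.} \emph{The curvature is unbounded at each time $t_0\in[3,L)$.}

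Suppose that it is bounded at time $t_0$. By uniqueness, $g(t_0+\cdot)$ is the
flow that Theorem \ref{thm:exist} assigns to $g(t_0)$. Theorem \ref{thm:persist}
then bounds $\GK$ from above on $[t_0,t_0+\tau]\times\M$ for some $\tau>0$. By
density, $[t_0,t_0+\tau]$ contains $[m_j-\frac1j,m_j+\frac1j]$ for infinitely
many $j$. For each such $j$, Proposition \ref{prop:bubble}(ii) gives a point of
$[t_0,t_0+\tau]\times\M$ at which $\GK\ge j$, a contradiction.

\medskip\noindent
\textbf{Claim 3.} \emph{If $L=4$ and $T>4$, then $g(T)$ has bounded curvature
and lies below a multiple of $H$.}

Fix $a\in(4,T)$. We first show that $g(t)\le CH$ on $[a,T]\times\M$ for some
$C$. On the discs $\{|z_j|\le1\}$ this is Proposition \ref{prop:bubble}(i) with
$\delta=a-4$; the constant is the same for all $j$ because $h_j=h$. At any other
point $p$, take the standard coordinate $z$ centred at $p$. Since $h$ is
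nondecreasing in $|z|$, the $H$-radius of $\{|z|<\frac12\}$ is at most the
$H$-width of the annulus $\{\frac12\le|z_j|\le1\}$. So $\{|z|<\frac12\}$ misses
all the discs $\{|z_j|\le\frac12\}$. Outside those discs $\sigma\le16$, and so
$g_0$ is at most a fixed multiple of $H$. Lemma \ref{lem:hyp} now gives the
bound at $p$, with a constant independent of $p$.

Together with \eqref{eq:basic}, this shows that in every standard coordinate the
conformal factor $u$ lies between two positive constants on
$[a,T]\times\{|z|<1\}$, and that these constants do not depend on the centre.
The equation $\partial_tu=\operatorname{div}(u^{-1}\nabla u)$ is thus uniformly
parabolic there. The interior H\"older and Schauder estimates \cite{LSU68} bound
the first two derivatives of $u(T)$ at $z=0$, and hence the curvature at that
point, independently of the centre. This proves the claim.

\medskip
The flow required in either theorem is $\hat g(t):=g(t+\frac12)$. It is complete
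for all $t\ge0$, so by uniqueness it is the flow that Theorem \ref{thm:exist}
assigns to $\hat g(0)$. The three claims give all the assertions about bounded
and unbounded curvature.

Finally, let $\M=\D$ and $L=4$. By Claim 3, the last part of Theorem
\ref{thm:exist} applies to the initial metric $g(5)$. Hence
$\frac1{2t}g(5+t)\to H$ in every $\mathrm C^k(\D,H)$. A fixed translation of
time changes the normalisation by a factor tending to $1$, so
$\frac1{2t}\hat g(t)\to H$ as well. The case $k=2$ shows that
$\GK_{\frac1{2t}\hat g(t)}\to-1$ uniformly.
\end{proof}

\appendix
\section{\textsl{A priori} estimates}

We collect two standard facts, both of which already enter the proof of Theorem
\ref{thm:exist} in \cite{GT11}. The first is the usual hyperbolic upper barrier.

\begin{lemma}[{Special case of \cite[Lemma 2.1(ii)]{GT11}}]
\label{lem:hyp}
Let $u>0$ be a smooth solution of \eqref{eq:flow} on
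$[0,T]\times\{|z-z_0|<\frac12\}$ with $u(0)\le B$. Then $u(t,z_0)\le B+32t$ for
all $t\in[0,T]$.
\end{lemma}
\begin{proof}
The complete hyperbolic metric of this disc has conformal factor
$v=(\frac14-|z-z_0|^2)^{-2}$, and $v\ge v(z_0)=16$. The Ricci flow
$(\frac B{16}+2t)v$ is complete, hence maximally stretched by Theorem
\ref{thm:exist}. It starts above $u$, and so remains above $u$.
\end{proof}

The second is the curvature bound in Topping's short-time existence theorem. The
flow constructed there is maximally stretched, so it agrees with that of Theorem
\ref{thm:exist}.

\begin{thm}[{Topping \cite{Top10}, as stated in \cite[Theorem 1.2]{GT11}}]
\label{thm:persist}
In the setting of Theorem \ref{thm:exist}, suppose that $T>0$ and
$\sup_\M\GK_{g_0}<\frac1{2T}$. Then the curvature of $g(t)$ is uniformly bounded
above on $[0,T]\times\M$.
\end{thm}

\end{document}
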